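\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{{\bf Imperfect domains with trivial cotangent complex}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a reduced $\F_p$-algebra with trivial cotangent complex need not be perfect,
even if it is a local domain of dimension one.
In fact, every reduced complete local complete intersection of characteristic $p$ with perfect residue field
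is a direct summand of a subring of its perfection whose cotangent complex vanishes.
The proof deforms a non-reduced algebra of Gabber to a reduced complete intersection
and then specializes the deformation parameters inseparably.
As an application we obtain a Banach algebra with multiplicative norm which is not perfectoid,
although its power-bounded subring has trivial completed cotangent complex.
\end{abstract}

\section{Introduction}
Perfect rings behave in deformation theory as if they were \'etale.
An $\F_p$-algebra $A$ is perfect if its Frobenius is bijective.
Since Frobenius acts by zero on the cotangent complex $\bL_A=\bL_{A/\F_p}$,
this forces $\bL_A\simeq 0$.
The vanishing accounts for the unique lifting of perfect rings to characteristic zero,
and it underlies the tilting equivalence for perfectoid algebras \cite[\S5]{scholze}.
This paper is concerned with the converse:
\emph{is a reduced $\F_p$-algebra with trivial cotangent complex perfect?}
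\medskip

Some hypothesis is needed here.
Bhatt's note \cite{bhatt} describes an example, due to Gabber, of a non-reduced $\F_p$-algebra with trivial cotangent complex.
It is the standard example separating formal \'etaleness from perfectness,
see \cite[Examples 3.26]{DO} and \cite[Example 3.19]{CS}.
Bhatt asked whether there is an analogue in characteristic zero, and Mao and Mondal \cite{MaoMondal} recently constructed one.
In characteristic zero nilpotents are the only source of such examples.
Indeed, Mondal and Mukhopadhyay \cite[Theorem 1.3]{MM} proved that a reduced algebra over a field of characteristic zero
whose module of differentials vanishes is ind-\'etale.
The question above asks for the counterpart of their theorem in characteristic $p$.
To our knowledge it has remained open.
\medskip

We answer it in the negative.
Throughout, $k$ is a perfect field of characteristic $p>0$.
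By a \emph{complete intersection} we mean a quotient of a power series ring $k[[x_1,\dots,x_n]]$ by a regular sequence.
For a reduced $\F_p$-algebra $R$ we write $R_\perf=\bigcup_e R^{1/p^e}$.

\begin{theorem}\label{main}
Let $R$ be a reduced complete intersection.
There is a ring $A$ with $R\subseteq A\subseteq R_\perf$ such that
\begin{enumerate}
\item[i)] $\bL_A\simeq 0$;
\item[ii)] the Frobenius of $A$ is an epimorphism of rings;
\item[iii)] the inclusion $R\subseteq A$ has an $R$-linear retraction.
\end{enumerate}
In particular, for every prime $p$ and every $d\geq 1$ there is an imperfect local domain
of characteristic $p$ and dimension $d$ with trivial cotangent complex.
\end{theorem}

The ring $A$ is reduced and has the same underlying topological space as $R$.
If it is perfect, then $A=R_\perf$, and iii) shows that $R$ is Frobenius split.
Thus every reduced complete intersection which is not Frobenius split gives a counterexample.
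For the last assertion of the theorem take
\[
R=k[[s^2,s^3,s_2,\dots,s_d]].
\]
Here $s\in R_\perf$, so $s^3\in s^2R_\perf$, whereas $s^3\notin s^2R$. Hence $A\neq R_\perf$.
\medskip

We construct $A$ as a union of finite extensions, each of which kills the differentials of the preceding ring.
This general plan is Gabber's, see \cite{bhatt} and \cite{MS},
and the examples in \cite{MaoMondal} are colimits of Artinian complete intersections.
The difficulty is to keep the extensions both reduced and split.
Adjoining $p$th roots of the ambient coordinates gives a free extension, but it turns the defining equations into $p$th powers.
Dividing out the nilpotents gives $R^{1/p}$, which in general does not split.
We instead apply Gabber's device of writing a function as a product of two new variables,
and deform the resulting non-reduced algebra to a reduced one.
The coordinates of $R$ need not be $p$th powers in the deformed ring, but their differentials still vanish.
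\medskip

The paper is arranged as follows.
Section \ref{criterion} reduces Theorem \ref{main} to the construction of a single finite extension,
which is carried out in Section \ref{construction}.
Section \ref{limits} shows that our question has a positive answer for seminormal rings,
and that Theorem \ref{main} does not extend to arbitrary singularities.
Section \ref{banach} contains the application to Banach algebras.

\section{A vanishing criterion}\label{criterion}
In this section we describe the towers of complete intersections whose union satisfies Theorem \ref{main}.
We use the standard properties of the cotangent complex from \cite{illusie},
and write $\Omega_R=\Omega_{R/\F_p}$.
For an $\F_p$-algebra $T$, the subring of $p$th powers is denoted by $T^p$.

Consider the following condition on a map $R\to T$ of $\F_p$-algebras:
\begin{equation}\tag{$*$}
r\otimes 1=1\otimes r \quad\text{in } T\otimes_{T^p}T \quad\text{for all } r\in R.
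\end{equation}
In the terminology of Isbell \cite{isbell}, the image of $R$ lies in the dominion of $T^p$.
The condition is preserved by composing with any ring map $T\to T'$.
It implies that $\Omega_R\to\Omega_T$ is zero,
because $\Omega_T=\Omega_{T/T^p}$ is the conormal module of the multiplication map $T\otimes_{T^p}T\to T$.

\begin{lemma}\label{cotangent}
Let $R=S/(f_1,\dots,f_c)$ be a reduced complete intersection of dimension $d=n-c$, where $S=k[[x_1,\dots,x_n]]$.
Let $K$ be its total ring of fractions.
\begin{enumerate}
\item[i)] The Jacobian matrix $J=(\partial f_i/\partial x_j)$ defines a surjection $K^n\to K^c$.
\item[ii)] The map $\bL_R\to\Omega_R[0]$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $x_j$ form a $p$-basis of $S$.
Hence $\Omega_S$ is free on the $dx_j$, and $\Omega_R$ is the cokernel of the transpose $J^{\mathrm t}\colon R^c\to R^n$.
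Each field factor $L$ of $K$ is finite over the fraction field of a power series ring over $k$ in $d$ variables.
Therefore $[L:L^p]=p^d$ and $\dim_L\Omega_L=d$.
So $J$ has rank $c$ over $L$, which proves i).

By Popescu's theorem \cite{popescu}, the regular ring $S$ is a filtered colimit of smooth $\F_p$-algebras.
Thus $\bL_S\simeq\Omega_S[0]$.
The transitivity triangle identifies $\bL_R$ with the cone of $J^{\mathrm t}$, and this map is injective by i).
\end{proof}

The next lemma is a standard consequence of Matlis duality; see \cite[Chapter 3]{BH} for the facts used in its proof.

\begin{lemma}\label{split}
Let $R\subseteq R'$ be a finite extension of complete intersections,
and let $\q\subset R$ be an ideal generated by a system of parameters.
If $R/\q\to R'/\q R'$ is injective, then $R\subseteq R'$ has an $R$-linear retraction.
\end{lemma}
\begin{proof}
Let $\m$ be the maximal ideal of $R$ and put $d=\dim R$.
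Since $R$ is Gorenstein, $E=H^d_\m(R)$ is an injective hull of $R/\m$.
The generators of $\q$ form a regular sequence in both rings, so there are compatible injections
\[
R/\q\longrightarrow E,
\qquad
R'/\q R'\longrightarrow H^d_\m(R')=E\otimes_RR'.
\]
The socle of $E$ lies in $R/\q$. By hypothesis it injects into $E\otimes_RR'$, and hence so does $E$.
Apply the exact functor $\Hom_R(-,E)$ and use that $\Hom_R(E,E)=R$, as $R$ is complete.
We find that evaluation at $1$ is a surjection $\Hom_R(R',R)\to R$.
\end{proof}

\begin{proposition}\label{tower}
Let $R=R_0\subseteq R_1\subseteq\cdots$ be reduced complete intersections.
Suppose that each inclusion $R_i\subseteq R_{i+1}$ satisfies $(*)$ and has an $R_i$-linear retraction.
Then $A=\bigcup_iR_i$ has properties i)--iii) of Theorem \ref{main}.
\end{proposition}
\begin{proof}
The cotangent complex commutes with filtered colimits.
By Lemma \ref{cotangent}, the complex $\bL_A$ is therefore the colimit of the modules $\Omega_{R_i}$, placed in degree zero.
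The transition maps vanish by $(*)$, which gives i).

Condition $(*)$ also shows that $a\otimes1=1\otimes a$ in $A\otimes_{A^p}A$ for all $a\in A$.
Hence two ring maps out of $A$ which agree on $A^p$ are equal, which is ii).

The composite retractions $R_i\to R_{i-1}\to\dots\to R_0$ are compatible with the inclusions.
Together they define a retraction $A\to R$.
\end{proof}

Theorem \ref{gadget} below can be iterated to produce such a tower inside $R_\perf$.
It will thus finish the proof of Theorem \ref{main}.

\section{Finite extensions of complete intersections}\label{construction}
In this section we fix a reduced complete intersection
\[
R=S/(f_1,\dots,f_c),\qquad S=k[[x_1,\dots,x_n]],
\]
of dimension $d=n-c$, with total ring of fractions $K$.
Letters without subscripts, such as $x$ and $f$, denote tuples.

There are two steps.
We first construct a reduced complete intersection $T$ of dimension $d+2c$ and a split map $R\to T$ satisfying $(*)$.
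We then remove the $2c$ extra dimensions.

\subsection{A reduced deformation of Gabber's algebra}
The map $R\to T$ comes from the following form of Tougeron's implicit function theorem \cite{tougeron}.

\begin{lemma}\label{newton}
There is an element $\Delta\in S$ whose image in $R$ is a nonzerodivisor,
and there are power series $U_1,\dots,U_n$ in the ideal $(w_1,\dots,w_c)$ of $k[[x,w]]$, such that
\[
f_i\bigl(x+\Delta(x)U(x,w)\bigr)=f_i(x)-\Delta(x)^2w_i
\qquad(1\leq i\leq c).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{cotangent}, the Jacobian matrix $J$ has a right inverse over $K$.
Clearing denominators and lifting to $S$ gives an $n\times c$ matrix $M$ over $S$
such that $\Delta=\det(JM)$ is a nonzerodivisor in $R$.
Let $N$ be the product of $M$ with the adjugate of $JM$, so that $JN$ is $\Delta$ times the identity matrix.
For new variables $v=(v_1,\dots,v_c)$, Taylor expansion gives
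\[
f(x+\Delta Nv)=f(x)+\Delta^2\bigl(v+Q(x,v)\bigr),
\]
where the components of $Q$ lie in $(v)^2k[[x,v]]$.
By the formal inverse function theorem, the equation $v+Q(x,v)=-w$ has a solution $v(x,w)$ with components in $(w)$.
Put $U=Nv(x,w)$.
\end{proof}

Let $\xi=(\xi_1,\dots,\xi_n)$ be new variables.
Since $k$ is perfect, there are unique elements $g_1,\dots,g_c,\delta\in k[[\xi]]$ with
\[
g_i^p=f_i(\xi^p),\qquad \delta^p=\Delta(\xi^p).
\]
Introduce further variables $y_i,z_i,\alpha_i,\beta_i$ for $1\leq i\leq c$,
and write $t=(t_1,\dots,t_{2c})$ for the tuple $(\alpha,\beta)$.
We define
\begin{align*}
B&=k[[\xi,t,y,z]]/(y_i^p-\delta^p\alpha_i,\ z_i^p-\delta^p\beta_i)_{1\leq i\leq c},\\
T&=B/(g_i-y_iz_i)_{1\leq i\leq c}.
\end{align*}
The ring $B$ is finite free over $k[[\xi^p,t]]$, and this subring contains $B^p$.
The substitution
\begin{equation}\label{substitution}
x_j=\xi_j^p+\delta^p\,U_j(\xi^p,\alpha_1\beta_1,\dots,\alpha_c\beta_c)
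\end{equation}
reduces to $x_j=\xi_j^p$ modulo $(t)$.
It therefore identifies $k[[x,t]]$ with $k[[\xi^p,t]]$, and we make this identification from now on.
By Lemma \ref{newton}, the following identity holds in $B$:
\begin{equation}\label{identity}
(g_i-y_iz_i)^p=f_i(\xi^p)-\delta^{2p}\alpha_i\beta_i=f_i(x).
\end{equation}
In particular $T$ is a finite algebra over $R[[t]]$.

\begin{proposition}\label{deformation}
The $R[[t]]$-algebra $T$ has the following properties.
\begin{enumerate}
\item[i)] It is a reduced complete intersection, and there are inclusions
\[
R[[t]]\subseteq T\subseteq R^{1/p}[[\tau_1,\dots,\tau_{2c}]],\qquad \tau_i^p=t_i.
\]
\item[ii)] There is a nonzerodivisor $b\in R$ with $b\cdot R^{1/p}[[\tau]]\subseteq T$.
\item[iii)] The map $R\to T$ satisfies $(*)$.
\item[iv)] The map $R\to T/(t)$ has an $R$-linear retraction.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $P=R[[t]]$, which is a reduced ring.
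Expanding $\Delta(x)$ by means of \eqref{substitution} gives
\begin{equation}\label{unit}
\Delta(x)\in\delta^p\cdot\bigl(1+(t)k[[x,t]]\bigr).
\end{equation}
Hence $\delta^p$ is a nonzerodivisor of $P$.

i) By \eqref{identity}, the ring $T$ is the quotient of the nonzero free $P$-algebra $B/(f(x))$ by a nilpotent ideal.
Since $P$ is reduced, $P\to T$ is injective.
Moreover $T^p\subseteq P$, so this map induces a homeomorphism of spectra.
It follows that
\[
\dim T=d+2c=(n+4c)-3c.
\]
As $T$ is defined by $3c$ equations in $n+4c$ variables, it is a complete intersection.

Differentiate these $3c$ equations with respect to the $3c$ variables $\alpha_i,\beta_i,y_i$.
The resulting matrix is diagonal, with entries $-\delta^p$ and $-z_i$.
The elements $\delta^p$ and $z_i^p=\delta^p\beta_i$ are nonzerodivisors of $P$,
so the determinant lies in no minimal prime of $T$.
Let $\p$ be the preimage in $k[[\xi,t,y,z]]$ of such a prime.
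After localization at $\p$, the equations are linearly independent modulo $\p^2$.
They therefore generate the maximal ideal of this regular local ring of dimension $3c$.
Thus $T$ is generically reduced. Being Cohen--Macaulay, it is reduced.
Now $T^p\subseteq P$ gives an embedding of $T$ into $P^{1/p}=R^{1/p}[[\tau]]$ over $P$.

ii) By \eqref{unit}, the element $\delta$ is invertible in $T[1/\Delta]$, where $\Delta=\Delta(x)\in R$.
In this ring $\alpha_i=(y_i/\delta)^p$ and $\beta_i=(z_i/\delta)^p$.
Every element of $k[[\xi^p,t]]$ is a polynomial in $t$ with coefficients in $k[[\xi,t]]^p$.
Hence
\begin{equation}\label{polynomial}
P\subseteq T^p[t].
\end{equation}
It follows that every element of $P$ is a $p$th power in $T[1/\Delta]$, that is, $T[1/\Delta]=P^{1/p}[1/\Delta]$.
Since $P^{1/p}$ is a finite $P$-module, we may take for $b$ a power of $\Delta$.

iii) Both $\delta^p$ and $\delta^pt_i$ belong to $T^p$.
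So in $T\otimes_{T^p}T$ we have
\[
\delta^p(t_i\otimes1-1\otimes t_i)=0.
\]
For $u\in T^p[t]$, the element $u\otimes 1-1\otimes u$ lies in the ideal generated by the $t_i\otimes1-1\otimes t_i$.
Therefore $\delta^pu\otimes1=1\otimes\delta^pu$.
By \eqref{polynomial} this applies to $u=U_j(\xi^p,\alpha_1\beta_1,\dots,\alpha_c\beta_c)$.
Formula \eqref{substitution} now gives $x_j\otimes1=1\otimes x_j$.
Since $R=R^p[x]$, condition $(*)$ follows.

iv) Consider the ring
\[
H=k[[\xi]][y,z]/(y_iz_i-g_i)_{1\leq i\leq c}.
\]
Grade it by $\Z^c$, placing $k[[\xi]]$ in degree $0$, the variable $y_i$ in degree $e_i$ and $z_i$ in degree $-e_i$,
where $e_i$ is the $i$th basis vector.
The component of degree $\nu$ is free over $k[[\xi]]$ on the monomial
\[
\prod_{\nu_i>0}y_i^{\nu_i}\prod_{\nu_i<0}z_i^{-\nu_i}.
\]
We have $T/(t)=H/(y_i^p,z_i^p)_i$, and $R$ acts on this ring through $x_j\mapsto\xi_j^p$.
The degree zero part of the ideal $(y_i^p,z_i^p)_i$ is generated by the elements $y_i^pz_i^p=f_i(\xi^p)$.
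Projection to degree zero is thus an $R$-linear map
\[
T/(t)\longrightarrow k[[\xi]]/(f(\xi^p))
\]
which sends $1$ to $1$.
The target is free over $R$ on the monomials in $\xi$ with all exponents less than $p$.
Taking the coefficient of $1$ gives the retraction.
\end{proof}

\subsection{Inseparable specialization}
Specializing the parameters $t_i$ to elements of $R$ would create nilpotents,
because both $t_i$ and the elements of $R$ are $p$th powers in $T[1/b]$.
We specialize them one at a time, in each case to an element of $R_\perf$ which is not yet generically a $p$th power.

\begin{lemma}\label{specialize}
Assume $d\geq1$.
Let $\q\subset R$ be generated by a system of parameters, and let $b\in R$ be a nonzerodivisor.
Suppose given $m\geq1$, a finite $R$-subalgebra $D\subseteq R_\perf$, and a complete intersection $T$ such that
\begin{equation}\label{sandwich}
R[[t_1,\dots,t_m]]\subseteq T\subseteq D[[\tau_1,\dots,\tau_m]],
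\qquad
b\cdot D[[\tau_1,\dots,\tau_m]]\subseteq T,
\end{equation}
where $\tau_i^p=t_i$.
Then there is an element $a\in\q T$ such that $T'=T/(t_m-a)$ is a complete intersection
satisfying \eqref{sandwich} for $m-1$ and some finite $R$-subalgebra $D'\subseteq R_\perf$.
\end{lemma}
\begin{proof}
The ring $D$ is reduced, complete and local, with the same spectrum as $R$.
Its total ring of fractions is $D\otimes_RK$.
This is a product of fields $L$ with $[L:L^p]=p^d>1$.
Choose an element of the product which is not a $p$th power in any factor.
Multiplying it by the $p$th power of a denominator, we obtain an element $a_0\in D$ with the same property.
Since $d\geq 1$, there is a nonzerodivisor $r\in\q$. Put
\[
a=(rb)^pa_0.
\]
Then $a\in\q T$, because $ba_0\in T$.
Also $a$ lies in the maximal ideal of $D$, and it is not a $p$th power in any of the fields $L$.

The ring $D'=D[\tau_m]/(\tau_m^p-a)$ is free over $D$, and $D'\otimes_RK$ is a product of fields.
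So $D'$ is reduced. As $(D')^p\subseteq D$, we may regard $D'$ as a finite $R$-subalgebra of $R_\perf$.
Weierstrass division gives
\[
D[[\tau_1,\dots,\tau_m]]/(t_m-a)=D'[[\tau_1,\dots,\tau_{m-1}]].
\]
The power series $t_m-a$ is a nonzerodivisor, since its constant term is one.
It lies in the maximal ideal of $T$, so $T'$ is a complete intersection.

It remains to prove that the induced map
\[
\iota\colon T'\longrightarrow D'[[\tau_1,\dots,\tau_{m-1}]]
\]
is injective, for then \eqref{sandwich} passes to the quotients.
A power of Frobenius sends $D[[\tau_1,\dots,\tau_m]]$ into $T$.
Hence the inclusion of $T$ induces a homeomorphism of spectra, and so does $\iota$.
The element $b$ lies in no minimal prime of the target of $\iota$, and therefore in no minimal prime of $T'$.
Since $T'$ is Cohen--Macaulay, $b$ is a nonzerodivisor of $T'$.
But $\iota[1/b]$ is an isomorphism by \eqref{sandwich}. Thus $\iota$ is injective.
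\end{proof}

\begin{theorem}\label{gadget}
For every reduced complete intersection $R$ there is a finite $R$-subalgebra $R'\subseteq R_\perf$
which is a complete intersection, such that $R\subseteq R'$ satisfies $(*)$ and has an $R$-linear retraction.
\end{theorem}
\begin{proof}
If $d=0$, then $R=k$ and we take $R'=k$.
Otherwise fix an ideal $\q$ generated by a system of parameters.
Start with the ring $T$ of Proposition \ref{deformation} and $D=R^{1/p}$, and apply Lemma \ref{specialize} $2c$ times.
The result is a complete intersection $R'$, finite over $R$, with $R\subseteq R'\subseteq R_\perf$.
Since $R'$ is a quotient of the $R$-algebra $T$, the inclusion $R\subseteq R'$ satisfies $(*)$.

At each step we divided by an element congruent to $t_m$ modulo $\q$. Hence
\[
R'/\q R'\cong T/(t)\otimes_RR/\q.
\]
By Proposition \ref{deformation} iv), the map $R/\q\to R'/\q R'$ is injective.
Lemma \ref{split} provides the retraction.
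\end{proof}

The ring $R'$ is again a reduced complete intersection, and $R'_\perf=R_\perf$.
Iterating Theorem \ref{gadget} and applying Proposition \ref{tower} proves Theorem \ref{main}.

\section{Seminormality and liftability}\label{limits}
We record two elementary results which mark the limits of Theorem \ref{main}.

A reduced ring $A$ is seminormal if, whenever $u^3=v^2$ in $A$, there is an $a\in A$ with $a^2=u$ and $a^3=v$.
An extension $A\subseteq A'$ is subintegral if it is integral, is bijective on spectra, and induces isomorphisms on residue fields.
By Swan \cite[\S2]{swan}, a subintegral extension with $A\neq A'$ contains an element $a'\notin A$ whose square and cube lie in $A$.

\begin{proposition}\label{seminormal}
A reduced $\F_p$-algebra $A$ is perfect if and only if it is seminormal and $\Omega_A=0$.
\end{proposition}
\begin{proof}
If $A$ is perfect, then $\Omega_A=0$.
Given $u^3=v^2$, write $p=2i+3j$ with $i,j\geq0$.
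The element $a=(u^iv^j)^{1/p}$ satisfies $a^2=u$ and $a^3=v$.

Conversely, if $\Omega_A=0$, then every residue field of $A$ has no differentials, and is therefore perfect.
So $A\subseteq A_\perf$ is subintegral.
Suppose $A$ is also seminormal, and let $a'\in A_\perf$ have its square and cube in $A$.
Some $a\in A$ has the same square and cube.
Then $(a-a')^3=0$, so $a'=a$. Swan's result gives $A=A_\perf$.
\end{proof}

The next proof is the one used by Bhatt to lift Frobenius split schemes modulo $p^2$, see \cite[\S8]{langer}.

\begin{proposition}\label{lift}
Let $R\to A$ be a map of $\F_p$-algebras with an $R$-linear retraction.
If $\bL_A\simeq0$, then $R$ lifts to a flat $\Z/p^2$-algebra.
\end{proposition}
\begin{proof}
The obstruction to lifting is a map $\bL_R\to R[2]$ in the derived category of $R$, natural in $R$ \cite[Chapter III]{illusie}.
Its composite with $R[2]\to A[2]$ factors through $\bL_A$, and so vanishes.
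Composing with the retraction shows that the obstruction is zero.
\end{proof}

\begin{remark}
By Vakil's theorem \cite{vakil}, there are isolated normal Cohen--Macaulay threefold singularities which do not lift modulo $p^2$.
So ``complete intersection'' cannot be weakened to ``Cohen--Macaulay'' in Theorem \ref{main}.
We do not determine exactly which complete local rings satisfy the conclusion of the theorem.
\end{remark}

\section{Banach algebras with trivial cotangent complex}\label{banach}
Fix a perfectoid field $C$ of characteristic zero and residue characteristic $p$.
Let $\caO$ be its valuation ring and $\kappa$ its residue field, which is perfect.
A Banach $C$-algebra $\caB$ is perfectoid if its subring $\caB^\circ$ of power-bounded elements is bounded
and Frobenius is surjective on $\caB^\circ/p$.
In that case the $p$-completion of $\bL_{\caB^\circ/\caO}$ vanishes, cf.~\cite[\S5]{scholze}.
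For valued fields the perfectoid condition can itself be expressed in terms of differentials \cite[\S6.6]{GR}.
For Banach algebras the vanishing does not suffice, even when the norm is multiplicative.

\begin{theorem}
There is a Banach $C$-algebra $\caB$ with multiplicative norm such that
the derived $p$-completion of $\bL_{\caB^\circ/\caO}$ is zero and $\caB$ is not perfectoid.
\end{theorem}
\begin{proof}
Let $A$ be the imperfect domain which Theorem \ref{main} associates with $\F_p[[s^2,s^3]]$.
Since $\bL_A\simeq0$, it has a compatible system of flat lifts $A_e$ over the rings $\Z/p^e$. Put
\[
\caB_0=\lim_e\,(A_e\otimes_\Z\caO),\qquad \caB=\caB_0[1/p].
\]
Lifting an $\F_p$-basis of $A$ identifies $\caB_0$ with the $p$-completion of a free $\caO$-module.
The corresponding supremum norm makes $\caB$ a Banach $C$-algebra with unit ball $\caB_0$.
This norm takes its values in $|C|$, and the quotient of $\caB_0$ by the elements of norm less than $1$ is $A\otimes_{\F_p}\kappa$.
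The latter ring embeds in $\bigcup_e\kappa[[s^{1/p^e}]]$, so it is a domain.
Hence a product of two elements of norm $1$ has norm $1$.
Thus the norm is multiplicative, and $\caB^\circ=\caB_0$.

The ring $\caB^\circ$ has no $p$-torsion, and $\caB^\circ/p=A\otimes_{\F_p}\caO/p$.
Base change gives
\[
\bL_{\caB^\circ/\caO}\otimes^{\mathbf L}_{\caO}\caO/p
\simeq
\bL_A\otimes_{\F_p}\caO/p
\simeq0,
\]
so the derived $p$-completion vanishes.
Finally, the image of Frobenius on the quotient $A\otimes_{\F_p}\kappa$ of $\caB^\circ/p$ is $A^p\otimes_{\F_p}\kappa$.
This is a proper subring, since $A$ is reduced and imperfect.
Hence Frobenius is not surjective on $\caB^\circ/p$.
\end{proof}

\begin{remark}
The one-dimensional domain $A$ in this proof has a perfect fraction field, because $\Omega_A=0$.
So the valuation ring $V=\F_p[[s]]_\perf=A_\perf$ is its normalization.
The transitivity triangle gives $\bL_{V/A}\simeq0$.
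Thus the normalization map $A\to V$ is formally \'etale without being an isomorphism.
The Frobenius of $A$ is injective, integral and an epimorphism, but it is not surjective.
For a general study of maps with epimorphic Frobenius, see \cite{CDOS}.
\end{remark}

\end{document}
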